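\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hi}{\mathcal{H}}

\begin{document}
\title{Restrictions to an arbitrary subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be any closed subgroup of positive dimension of a simple complex
algebraic group $G$. We show that the restriction to $H$ determines an
irreducible representation of $G$ up to a number of choices that depends only
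on $G$, and up to graph automorphisms if the highest weight avoids a
hypersurface. No highest weight has to be excluded if $G$ is of type $G_2$ or
$F_4$, if $G$ is of type $E_6$, $E_7$ or $E_8$ and $H$ contains a root
element, or if $G$ is of any type and $H$ contains a subsystem subgroup of
rank two. See Theorems~\ref{thmGeneral} and~\ref{thmAll}.
\end{abstract}

\section{Introduction}\label{secIntro}

Throughout, $G$ is a simple simply-connected algebraic group over $\C$, of
rank $l$ and with Weyl group $W$. We say that a closed subgroup $H$
\emph{separates} a dominant weight $\lambda$ if
$V(\mu)|_H \cong V(\lambda)|_H$ holds only when $\mu$ is the image of
$\lambda$ under a graph automorphism (possibly the identity). We call $H$
\emph{separating} if it separates all dominant weights.

L\"ubeck~\cite{lueA1} answered a question of Serre, which goes back
to~\cite{npp}, by showing that a principal $A_1$-subgroup is separating,
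except in the types $A_l$ with $l \geq 5$ and $D_{4^m}$ with $m \geq 2$.
Nadimpalli and Pattanayak~\cite{np} proved that simple subgroups of rank at
least $2$ which contain a regular unipotent element are separating. In the
other direction, the trivial subgroup is not separating when
$l \geq 2$~\cite{lueDeg}. A related result is Rajan's theorem on unique
factorization of tensor products~\cite{rajan}.

The proofs in~\cite{lueA1,np} use the product formula for characters on a
principal $A_1$-subgroup, which is not available for other subgroups. Here
we treat the question for a general $H$.

\begin{Thm}\label{thmGeneral}
Let $H$ be a closed subgroup of $G$.
\begin{enumerate}
\item If $\dim H > 0$, then at most $|W|^{l-1}$ irreducible representations
of $G$ have the same restriction to $H$.
\item If $\dim H > 0$, then the dominant weights which are not separated by
$H$ lie on a hypersurface.
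\item If $H$ is finite and $l \geq 2$, then infinitely many dominant weights
are not separated by $H$.
\end{enumerate}
\end{Thm}

Our second theorem concerns all highest weights. It shows that very small
subgroups suffice.

\begin{Thm}\label{thmAll}
A closed subgroup $H$ of $G$ is separating in each of the following cases.
\begin{enumerate}
\item $G$ has rank at most $2$ or type $F_4$, and $\dim H > 0$.
\item $H$ contains a long root element, and $G$ is of type $E_6$, $E_7$,
$E_8$, $C_l$, $B_l$ or $D_l$. In type $B_l$ we assume that $4l-2$, and in
type $D_l$ that $4l-4$, is not of the form $d(d-1)$ with $d$ even.
\item $G$ is of any type, and $H$ contains the images of two
non-proportional coroots.
\end{enumerate}
\end{Thm}

Together with Theorem~\ref{thmGeneral}(c), part~(a) settles the question for
$G_2$ and $F_4$: a closed subgroup is separating if and only if it is
infinite. By~(b), an irreducible representation of $E_8$ is determined by the
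Jordan normal form of one root element. Part~(b) also covers $D_{4^m}$,
$m \geq 2$, since $4^{m+2}-15$ is not a square. Part~(c) applies to every
subsystem subgroup of rank at least $2$, and it holds in type $A_l$, too.

For the other types we do not obtain a complete list of the separating
subgroups. In particular, the $A_1$-subgroup of a single root remains
undecided in type $A_l$, $l \geq 3$, and in the ranks excluded in~(b); see
Remark~\ref{remOpen}.

In Section~\ref{secRestr} we replace the product formula by Harish-Chandra's
integral formula, and in Section~\ref{secGeneral} we prove
Theorem~\ref{thmGeneral}. Section~\ref{secExc} deals with the exceptional
groups. There we use a $2$-adic argument for $F_4$ and the Toda equations for
$E_6$, $E_7$, $E_8$. The classical types follow in Section~\ref{secClassical}.

\subsection{Notation}

Let $T$ be a maximal torus of $G$, with character group $X$ and cocharacter
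group $Y$. Let $\Phi^+ \subset \Phi$ be the positive roots, $N = |\Phi^+|$,
and let $\alpha_i$, $\omega_i$ be the simple roots and fundamental weights,
labelled as in~\cite{bou}. Put $\rho = \sum \omega_i$. For dominant weights
$\lambda$, $\lambda'$ we always write $\nu = \lambda+\rho$ and
$\nu' = \lambda'+\rho$.

We fix a $W$-invariant inner product on $E = \R \otimes X$ that is rational
on $X$, and use it to identify $E$ with $\R \otimes Y$. Then
$E_\C = \C \otimes E$ is the Lie algebra of $T$, and the inner product
extends to an invariant bilinear form on $\g = \mathrm{Lie}(G)$. Let $K$ be a
maximal compact subgroup with $E \subseteq i\,\mathrm{Lie}(K)$. For
$x \in E$ we set
\[ D(z) = \prod_{\alpha \in \Phi^+} (\alpha,z), \qquad
   D_x(z) = \prod_{\alpha \in \Phi,\ (\alpha,x)>0} (\alpha,z), \]
and $n_x = \deg D_x$. Recall that $\dim V(\lambda) = D(\nu)/D(\rho)$.

\section{Description of restrictions}\label{secRestr}

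For $x,\nu \in E_\C$ let
\[ J(x,\nu) = \int_K e^{(\mathrm{Ad}(k)x,\,\nu)}\,dk
            = \sum_{d \geq 0} J_d(x,\nu), \]
where $dk$ has total mass $1$. Each $J_d$ is $W$-invariant and homogeneous of
degree $d$ in both arguments. By Schur's lemma, $J_1 = 0$ and
$J_2(x,\nu) = |x|^2|\nu|^2/(2\dim\g)$. The formula of
Harish-Chandra~\cite{hc} states that
\begin{equation}\label{eqHC}
D(x)\,D(\nu)\,J(x,\nu) = D(\rho) \sum_{w \in W} \det(w)\, e^{(w\nu,x)}.
\end{equation}
So Weyl's formula for the character of $V(\lambda)$ takes the form
\begin{equation}\label{eqWeyl}
\chi_\lambda(\exp x) = \dim V(\lambda)\cdot J(x,\nu)/J(x,\rho).
\end{equation}

\begin{La}\label{laReduce}
Assume that $V(\lambda)|_H \cong V(\lambda')|_H$. Then $D(\nu) = D(\nu')$.
Moreover, $J(x,\nu) = J(x,\nu')$ for all $x$ in
\begin{enumerate}
\item the span of the cocharacters of any subtorus of $T$ which has a
conjugate in $H$;
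\item the line $\R\alpha$, if $H$ contains a root element for the root
$\alpha$.
\end{enumerate}
If $\dim H > 0$, then this equality holds on a line $\R x$ with
$0 \neq x \in Y$ depending only on $H$, and $|\nu| = |\nu'|$.
\end{La}
\begin{proof}
Part~(a) follows from~\eqref{eqWeyl}. By the Jacobson--Morozov theorem, a
unipotent element $u \neq 1$ of $H$ lies in the image of a homomorphism
$\SL_2 \to G$. An $\SL_2$-module is determined by the Jordan normal form of
$u$. So the two characters agree on the image of the diagonal torus of
$\SL_2$, and~\eqref{eqWeyl} applies again. This gives~(b).

A group of positive dimension contains a non-trivial torus or a non-trivial
unipotent element, which yields the line $\R x$. Finally, $J_2$ determines
$|\nu|$.
\end{proof}

For $0 \neq x \in E$ let $W_x$ be the stabilizer of $x$. Define $J^x$ in the
same way as $J$, with $K$ replaced by the centralizer of $x$. Let $\g_j$ be
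the simple factors of the centralizer of $x$ in $\g$. Write $y \in E$ as
$y_0 + \sum y_j$, with $y_0$ central and $y_j \in \g_j$. Then
\begin{equation}\label{eqJet}
J^x(y,\mu) = e^{(y_0,\mu)} \prod_j
\Bigl(1 + \frac{|y_j|^2\,|\mu_j|^2}{2\dim \g_j} + O(|y|^3)\Bigr).
\end{equation}

\begin{La}\label{laExpand}
There are non-zero constants $c_x$, $c_x'$ such that for all regular $\nu$
\begin{equation}\label{eqExpand}
D_x(tx+y)\, J(tx+y,\nu) = c_x \sum_{\mu \in W_x \backslash W\nu}
\frac{e^{t(\mu,x)}}{D_x(\mu)}\, J^x(y,\mu)
\end{equation}
and
\begin{equation}\label{eqF}
F_x(t) := \sum_{\gamma \in Wx} \frac{e^{t(\nu,\gamma)}}{D_\gamma(\nu)}
        = c_x'\, t^{n_x} J(tx,\nu).
\end{equation}
\end{La}
\begin{proof}
We may take $x$ dominant. Then $D = D_x D'$, where $D'$ is the product of the
positive roots orthogonal to $x$. Formula~\eqref{eqHC} says that
$D(z)J(z,\nu) = D(\rho)\sum_{\mu \in W\nu} e^{(\mu,z)}/D(\mu)$. Put
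$z = tx+y$, and sum over each $W_x$-orbit by the same formula for the
centralizer. Cancelling $D'(y)$ leaves~\eqref{eqExpand}. The case $y=0$
is~\eqref{eqF}.
\end{proof}

The next lemma generalizes the use of invariant theory
in~\cite[Section~5]{lueA1}. The polynomials $P_d$ are analogues of the
canonical invariants of Flatto and Wiener~\cite{fw}. For generic $x$, the
independence of the invariants $J_d(x,\cdot)$ was studied in~\cite{gkt}.

\begin{La}\label{laCrit}
Assume that the degrees of $W$ are pairwise distinct. Choose homogeneous
generators $h_d$ of the invariants, indexed by their degrees, with
$h_2 = q := |\cdot|^2$. Expand $J_d(x,\nu)$ in monomials in the generators
evaluated at $\nu$, and let $P_d(x)$ be the coefficient of $h_d(\nu)$.
\begin{enumerate}
\item If all $P_d(x)$ are non-zero and $J(tx,\nu) = J(tx,\nu')$ for all $t$,
then $\lambda = \lambda'$.
\item $P_d$ is a non-zero invariant of degree $d$. For $d>2$ it is
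annihilated by
$L = \Delta + 2\sum_{\alpha \in \Phi^+} (\alpha,x)^{-1}\partial_\alpha$,
where $\Delta$ is the Laplacian of $E$.
\item Let $\sigma$ be an isometry of $E$ which permutes the reflecting
hyperplanes and multiplies each generator by a sign. Then it multiplies $P_d$
and $h_d$ by the same sign.
\end{enumerate}
\end{La}
\begin{proof}
(a) By induction on $d$ we get $h_d(\nu) = h_d(\nu')$ for all generators. So
the dominant vectors $\nu$, $\nu'$ lie in one $W$-orbit and are equal.

(b) The sum in~\eqref{eqHC} is a multiple of the reproducing kernel of the
alternating polynomials, for the inner product $[f,g] = (f(\partial)g)(0)$.
These polynomials are the products of $D$ with invariants. Hence
$J_d = \sum_i p_i(x)p_i(\nu)$ for some basis $(p_i)$ of the invariants of
degree $d$, and so $P_d \neq 0$. As $D$ is harmonic, we have
$L = D^{-1} \circ \Delta \circ D$, and~\eqref{eqHC} gives $LJ = q(\nu)J$. Now
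compare the coefficients of $h_d(\nu)$.

(c) By~\eqref{eqHC} we have $J(\sigma x,\sigma\nu) = J(x,\nu)$.
\end{proof}

We also need Hirota's bilinear expressions~\cite{hirota}
\[ \Hi_k(b) = \sum_{j=0}^k (-1)^j \binom{k}{j}\, b^{(j)}\, b^{(k-j)}
\qquad (k = 2,4). \]
If $b = \sum_i w_i e^{t\mu_i}$, then
$\Hi_k(b) = \sum_{i,j} w_iw_j(\mu_i-\mu_j)^k e^{t(\mu_i+\mu_j)}$.

\begin{La}\label{laHirota}
Let $b \neq \tilde b$ be power series with the same lowest term, of degree
$m \geq 1$. Let $m+d$ be the order of $\tilde b - b$. If
$\Hi_2(b) = \Hi_2(\tilde b)$, then $d(d-1) = 2m$ and
$\Hi_4(b) \neq \Hi_4(\tilde b)$.
\end{La}
\begin{proof}
The coefficient of $t^{2m+d-k}$ in $\Hi_k(\tilde b) - \Hi_k(b)$ is a non-zero
multiple of the coefficient of $z^k$ in
$(1-z)^m(1+z)^{m+d} = (1-z^2)^m(1+z)^d$. For $k=2$ this is $\binom d2 - m$.
If it vanishes, then for $k=4$ it is $\binom d4 - m(m+1)/2$. This is
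negative, because $\binom d4 \leq m^2/6$.
\end{proof}

\section{Arbitrary subgroups}\label{secGeneral}

\begin{La}\label{laFinite}
Let $0 \neq x \in E$. The polynomials $J_d(x,\cdot)$, $1 \leq d \leq |W|$,
have no common zero in $E_\C \setminus \{0\}$.
\end{La}
\begin{proof}
Let $\nu \neq 0$ be a common zero. By~\eqref{eqHC} and continuity,
$t^N J(tx,\nu)$ is annihilated by $\prod_{w}(\partial_t - (w\nu,x))$. So
$t^N(J(tx,\nu)-1)$ satisfies a linear differential equation with constant
coefficients of order $|W|+N+1$. It vanishes at $0$ to at least that order,
hence $J(tx,\nu) = 1$ for all $t$.

Multiply $\nu$ by a generic complex number. Then each root orthogonal to
$\mu = \mathrm{Re}\,\nu$ is orthogonal to $\nu$, so $\mu$ and $\nu$ have the
same centralizer $K'$ in $K$. We may assume that $x$ and $\mu$ are dominant,
and then $(x,\mu) > 0$.

Consider $\varphi(z) = (z,\nu)$ on the orbit $Kx$. Its real part $(z,\mu)$
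attains its maximum exactly on $K'x$, with negative definite Hessian in the
normal directions, see~\cite[\S1]{dkv}. The function $\varphi$ itself is
$K'$-invariant, and it is critical at $x$ because $[x,\nu]=0$. So Laplace's
method gives
\[ J(tx,\nu) \sim C\, t^{-r} e^{t(x,\nu)} \qquad (t \to +\infty) \]
for some $r \geq 0$. Here $C \neq 0$, since the complex Gaussian integral in
the normal directions is non-zero and is constant along $K'x$. Thus
$J(tx,\nu)$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
For (a) and (b) we take $x \in Y$ from Lemma~\ref{laReduce}.

(a) The fibres of the map
$\nu \mapsto (J_d(x,\nu))_{1 \leq d \leq |W|}$ on $E_\C$ are finite.
Otherwise a point at infinity of a fibre would contradict
Lemma~\ref{laFinite}. By B\'ezout's theorem each fibre has at most $|W|^l$
points. The fibres are $W$-stable, and each $\lambda+\rho$ has $|W|$
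conjugates.

(b) Let $\Omega = Wx$. Fix a basis of the space of linear relations
$\sum_{\gamma \in \Omega} a_\gamma \gamma = 0$. We exclude those $\nu$ which
satisfy one of the following finitely many non-trivial polynomial equations:
\begin{itemize}
\item $(\nu,\gamma-\gamma') = 0$, for $\gamma \neq \gamma'$ in $\Omega$;
\item $(\nu,\sum a_\gamma \pi(\gamma)) = 0$, for a relation in our basis and
a permutation $\pi$ of $\Omega$ with $\sum a_\gamma \pi(\gamma) \neq 0$;
\item $D(A^{-1}\nu) = D(\nu)$, for a linear map $A$ which permutes $\Omega$
and has $D \circ A^{-1} \neq D$.
\end{itemize}
Suppose that $\nu$ is not excluded and that
$V(\lambda)|_H \cong V(\lambda')|_H$. The function~\eqref{eqF} for $\nu$ has
$|\Omega|$ distinct exponents, and it equals the one for $\nu'$. So
$(\nu',\gamma) = (\nu,\pi(\gamma))$ for a permutation $\pi$ of $\Omega$.

By the second condition, $\pi$ is induced by a linear map $A$, which is
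rational. It is orthogonal because
$\sum_{\gamma \in \Omega}(\gamma,\cdot)^2$ is a positive multiple of $q$.
Hence $\nu' = A^{-1}\nu$, and the third condition gives $D \circ A = D$.

Thus $A$ permutes the reflecting hyperplanes, and it preserves the dominant
chamber. So $A\alpha_i = r_i\alpha_{i'}$ with $r_i \in \Q_{>0}$. Since
$r_i^2 \in \{1,2^{\pm1},3^{\pm1}\}$, all $r_i$ are $1$, and $A$ is a graph
automorphism.

(c) By~\cite[Thm.~1]{lueDeg} there are $\nu$, $\nu'$ with $D(\nu) = D(\nu')$
which are not related by a graph automorphism. Let $k$ be a positive multiple
of $|H|$, and let $g \in T$ be conjugate to an element of $H$. Consider
Weyl's character formula for the highest weight $k\nu-\rho$ at $gz$, for
$z \in T$ near $1$.

The numerator does not depend on $g$, so it vanishes to order $N$ at $z=1$.
The denominator vanishes to a smaller order unless $g$ is central. So the
character is zero at non-central $g$, and a central $g$ acts by the scalar
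$\rho(g)^{-1}$. The same holds for $k\nu'-\rho$, and the two degrees agree.
Hence the two restrictions to $H$ are isomorphic.
\end{proof}

\section{Exceptional groups}\label{secExc}

\subsection{Rank two and type $F_4$}

\begin{Pro}\label{proRank2}
Theorem~\ref{thmAll}(a) holds for $G$ of rank at most $2$.
\end{Pro}
\begin{proof}
In rank $1$ the degree determines $\lambda$. In rank $2$ we identify $E$ with
$\C$ so that the reflecting lines are given by $\mathrm{Im}\,z^n = 0$, where
$n \in \{3,4,6\}$. Take $h_n = \mathrm{Re}\,z^n$. Lemma~\ref{laCrit}(c),
applied to the rotation by $\pi/n$, shows that $P_n$ is a multiple of $h_n$.
So $P_n$ vanishes only on the lines which bisect the chambers.

For $n=4$ and $n=6$ these lines contain no non-zero element of $Y$, since
$\cos^2(\pi/2n)$ is irrational. We conclude by Lemmas~\ref{laReduce}
and~\ref{laCrit}(a). For $n=3$ they are conjugate to $\R\rho$, which is the
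case of the principal $A_1$-subgroup~\cite[Thm.~1]{lueA1}.
\end{proof}

\begin{Pro}\label{proF4}
In type $F_4$, none of $P_2$, $P_6$, $P_8$, $P_{12}$ has a zero in
$Y \setminus \{0\}$. Hence Theorem~\ref{thmAll}(a) holds in this case.
\end{Pro}
\begin{proof}
We identify $E$ with the real quaternions, so that $\Q \otimes Y$ consists of
the rational quaternions. The unit vectors along the roots form the binary
octahedral group, and the reflection in such a vector $r$ is
$x \mapsto -r\bar x r$. Let $R_x$ be the map $v \mapsto xv\bar x$ on the pure
quaternions $\R^3$. The maps $R_r$ are the rotations of the cube.

\emph{Generators.} Consider the following harmonic forms on $\R^3$:
\begin{gather*}
f_3 = abc, \qquad f_4 = a^4+b^4+c^4-\tfrac35(a^2+b^2+c^2)^2,\\
f_6 = (a^2-b^2)(b^2-c^2)(c^2-a^2).
\end{gather*}
Each rotation of the cube preserves them up to sign. With the inner product
from the proof of Lemma~\ref{laCrit} we put
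\[ h_{2j}(x) = [f_j \circ R_x, f_j]\,/\,[f_j,f_j]. \]
This is a harmonic form of degree $2j$, since on the unit sphere it is a
matrix coefficient of the irreducible representation of dimension $2j+1$. We
have $h_{2j}(1) = 1$, $h_{2j}(\bar x) = h_{2j}(x)$ and
$h_{2j}(rx) = h_{2j}(xr) = \pm h_{2j}(x)$. So $h_{2j}$ is $W$-invariant.

The isometry $\sigma(x) = (1+i)x/\sqrt2$ permutes the reflecting hyperplanes.
It fixes $q$ and $h_8$, and it changes the signs of $h_6$ and $h_{12}$. A
non-zero harmonic form is not divisible by $q$. Together with these signs
this shows that $q,h_6,h_8,h_{12}$ generate the invariants. By
Lemma~\ref{laCrit}(c),
\[ P_6 \in \langle h_6 \rangle, \qquad P_8 \in \langle h_8, q^4 \rangle,
\qquad P_{12} \in \langle h_{12}, q^3h_6 \rangle. \]

\emph{The polynomials $P_d$.} We evaluate $Lh_d$ at $x=1$ for $d = 6,8,12$.
The stabilizer of $1$ is of type $B_3$ and acts irreducibly on $1^\perp$. So
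the gradient of $h_d$ at $1$ is $d \cdot 1$. The Hessian on $1^\perp$ is a
scalar, and it equals $-d(d-1)/3$ because $h_d$ is harmonic.

Therefore, in the sum defining $L$, each of the $15$ positive roots not
orthogonal to $1$ contributes $d$, and each of the other $9$ contributes
$-d(d-1)/3$. This gives $(Lh_d)(1) = 6d(6-d)$. As $L$ commutes with $\sigma$,
we obtain
\[ Lh_6 = 0, \qquad Lh_8 = -96\,q^3, \qquad Lh_{12} = -432\,q^2h_6. \]
If $f$ is homogeneous with $Lf = 0$, then
$L(q^jf) = 2j(2j+2\deg f+50)\,q^{j-1}f$. So $Lq^4 = 464\,q^3$ and
$L(q^3h_6) = 408\,q^2h_6$. By Lemma~\ref{laCrit}(b), the polynomials $P_6$,
$P_8$, $P_{12}$ are non-zero multiples of
\[ h_6, \qquad h_8 + \tfrac{6}{29}\,q^4, \qquad
   h_{12} + \tfrac{18}{17}\,q^3h_6. \]
So it suffices to show that $u_d = h_d(x)/q(x)^{d/2}$ is a $2$-adic unit for
$d = 6,8,12$ and every rational $x \neq 0$.

\emph{The $2$-adic argument.} The matrix $R = R_x/q(x)$ is rational and
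orthogonal. Considering sums of three squares modulo $4$, we see that each of
its rows and columns is $2$-integral and has exactly one odd entry.
Multiplying $R$ by a rotation of the cube changes at most the signs of the
$u_d$. So we may assume that $R \equiv 1 \pmod 2$.

Now $u_6$ is the coefficient of $abc$ in $f_3 \circ R$, which is odd. Next,
$f_4 \circ R$ is harmonic and hence orthogonal to $(a^2+b^2+c^2)^2$. This
yields $6u_8 = 5\sum_{i,j}R_{ij}^4 - 9 \equiv 6 \pmod{16}$. Finally,
$6u_{12}$ is the sum of the coefficients of $f_6 \circ R$ at the six
monomials of $f_6$, each taken with its sign in $f_6$. Since
$f_6 \circ R \equiv f_6 \pmod 4$, we get $6u_{12} \equiv 6 \pmod 4$.
\end{proof}

\subsection{The Toda equations}

For the rest of this section $G$ is of type $E_6$, $E_7$ or $E_8$, and the
roots have norm $2$. We will see that the restriction to the $A_1$-subgroup
of a root yields one component of a solution of the Toda lattice. The other
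components can then be recovered from the differential equations. Parts (a)
to (c) of the next lemma are essentially contained in Kostant's
work~\cite{kostant}; we include a proof to fix the normalizations.

Let $e_j$, $f_j$ be Chevalley generators of $\g$, put $f = \sum f_j$, and let
$U$, $U^-$ be the corresponding maximal unipotent subgroups. Let $v_i$ and
$v_i^*$ be highest weight vectors of $V(\omega_i)$ and of its dual, and put
$m_i = (2\rho,\omega_i)$. As $f$ lies in a principal $\mathfrak{sl}_2$, the
vector $f^{m_i}v_i$ is a lowest weight vector. So we can arrange that
$\langle v_i^*, f^{m_i}v_i \rangle = m_i!$. We define
\[ \tau_i(t) = \langle v_i^*,\, e^{t(\nu+f)} v_i \rangle
             = t^{m_i}(1 + O(t)). \]
The coefficient of $t^{m_i+d}$ is a homogeneous polynomial of degree $d$ in
$\nu$. We write $j \sim i$ for adjacent nodes of the Dynkin diagram.

\begin{La}\label{laToda}
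\begin{enumerate}
\item $\tau_i$ is a $W$-invariant function of $\nu$.
\item $(\tau_i')^2 - \tau_i\tau_i'' = m_i \prod_{j \sim i} \tau_j$.
\item For $\nu = \lambda+\rho$, the function $\tau_i$ is a sum of
exponentials whose largest exponent is $(\nu,\omega_i)$.
\item If $\omega_k$ is the highest root $\theta$, then $\tau_k'$ is
$F_\theta$ times a non-zero constant which does not depend on $\nu$.
\end{enumerate}
\end{La}
\begin{proof}
(a) Conjugation by $\exp(-(\nu,\alpha_j)e_j) \in U$ maps $\nu+f$ to
$s_j\nu+f$, and $U$ fixes $v_i$ and $v_i^*$.

(b) With $z = \nu+f$ and $g = e^{tz}$, the left hand side equals
$\langle v_i^* \wedge zv_i^*,\, g(v_i \wedge zv_i) \rangle$. Both wedge
products are fixed by $U$, and $v_i \wedge zv_i = v_i \wedge f_iv_i$ has
weight $2\omega_i-\alpha_i = \sum_{j \sim i}\omega_j$. As a function of
$g \in G$, this matrix coefficient is therefore proportional to
$\prod_{j \sim i} \langle v_j^*, gv_j \rangle$ on the dense Bruhat cell, and
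so everywhere. The lowest terms in $t$ give the constant.

(c) For regular $\nu$ there is a unique $u \in U^-$ with
$\nu+f = \mathrm{Ad}(u)\nu$, and $u$ is a regular function of $\nu$ outside
the reflecting hyperplanes. So $\tau_i$ is a linear combination of the
$e^{t(\nu,\mu)}$ for the weights $\mu$ of $V(\omega_i)$. The coefficient for
$\mu = \omega_i$ is $\kappa_i(\nu) = \langle v_i^*, uv_i \rangle$.

The weight components $v_\mu$ of the eigenvector $uv_i$ of $\nu+f$ satisfy
$(\nu,\omega_i-\mu)v_\mu = \sum_j f_jv_{\mu+\alpha_j}$. Hence $\kappa_i$ is a
linear combination of products $\prod_{r=1}^{m_i}(\nu,\omega_i-\mu_r)^{-1}$
with pairwise distinct weights $\mu_r$, and $\kappa_i(\rho) = 1$. For
$\beta \in \Phi^+$, at most $(\omega_i,\beta)$ of the vectors
$\omega_i-\mu_r$ are proportional to $\beta$. Since
$\sum_{\beta \in \Phi^+}(\omega_i,\beta) = m_i$, comparing degrees gives
\[ \kappa_i(\nu) = \prod_{\beta \in \Phi^+}
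\bigl((\rho,\beta)/(\nu,\beta)\bigr)^{(\omega_i,\beta)} \neq 0. \]

(d) The non-zero weights of $V(\theta)$ form the orbit $W\theta$. The last
formula shows that $(\nu,\theta)\kappa_k(\nu)$ is a constant multiple of
$1/D_\theta(\nu)$. Now use~(a).
\end{proof}

Assume that $H$ contains a root element and that
$V(\lambda)|_H \cong V(\lambda')|_H$. We call a function \emph{known} if it
is the same for $\nu$ and $\nu'$. By Lemmas~\ref{laReduce}, \ref{laExpand}
and~\ref{laToda}(d), $\tau_k$ is known, where $k = 2,1,8$ in the types $E_6$,
$E_7$, $E_8$, respectively.

The node $k$ is an end node of the diagram. By Lemma~\ref{laToda}(b) we can
move from it to the branch node $4$, finding one new $\tau_i$ in each step.
So $\tau_4$ and the product $\tau_2\tau_3\tau_5$ are known.

\subsection{Types $E_7$ and $E_8$}

\begin{Pro}\label{proE78}
Theorem~\ref{thmAll}(b) holds for $G$ of type $E_7$ and $E_8$.
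\end{Pro}
\begin{proof}
We know $\Hi_2(\tau_2) = -2m_2\tau_4$. If $\tau_2$ were not known, then
Lemma~\ref{laHirota} would give $d(d-1) = 2m_2$. Here $d$ is even, because
$-1 \in W$ implies that $t^{-m_2}\tau_2$ is an even function. But $2m_2 = 98$
in type $E_7$, and $2m_2 = 272 = 17 \cdot 16$ in type $E_8$. So $\tau_2$ is
known.

Now we know $\tau_i$ for two of the neighbours of the branch node, hence for
the third, and then along the remaining arm. By Lemma~\ref{laToda}(c) we
obtain $\nu = \nu'$.
\end{proof}

\subsection{Type $E_6$}

\begin{Pro}\label{proE6}
Theorem~\ref{thmAll}(b) holds for $G$ of type $E_6$.
\end{Pro}
\begin{proof}
Let $\phi_i = \log(t^{-m_i}\tau_i)$, a power series without constant term,
and let $y_i = t^2\phi_i''/m_i$. The graph automorphism $\sigma$ maps $\nu$
into $W(-\nu)$. So replacing $\nu$ by $\sigma\nu$ replaces $\phi_i(t)$ by
$\phi_i(-t)$. In particular, $\phi_5(t) = \phi_3(-t)$,
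$\phi_6(t) = \phi_1(-t)$, and $\phi_4$ is even. We know $\phi_2$, $\phi_4$
and the even part of $\phi_3$.

We have $m_1 = 16$ and $m_3 = 30$, and Lemma~\ref{laToda}(b) reads
\begin{equation}\label{eqE6}
2\phi_1-\phi_3 = -\log(1-y_1), \qquad
2\phi_3-\phi_1-\phi_4 = -\log(1-y_3).
\end{equation}
If two solutions with the same $\phi_4$ first differ by $(u_1,u_3)t^d$, then
\[ B_d \binom{u_1}{u_3} = 0, \qquad \text{where} \quad
B_d = \begin{pmatrix} 2-\frac{d(d-1)}{16} & -1 \\
                      -1 & 2-\frac{d(d-1)}{30} \end{pmatrix}. \]
This matrix is singular only for $d=5$, with $u_3/u_1 = 3/4$, and for $d=9$,
with $u_3/u_1 = -5/2$.

Let $\psi = (\psi_1,\psi_3)$ be the solution for $\nu'$, and suppose that it
equals neither $\phi(t) = (\phi_1(t),\phi_3(t))$ nor $\phi(-t)$. Let $ut^d$
and $u't^{d'}$ be the lowest terms of $\psi(t)-\phi(t)$ and
$\psi(t)-\phi(-t)$. Then $d,d' \in \{5,9\}$. Put $e = d+d'$.

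Write $y_i^+$ and $y_i^-$ for the even and odd parts of $y_i$. The even part
of $-\log(1-y_i)$ is $-\frac12\log((1-y_i^+)^2-(y_i^-)^2)$. When we pass from
$\phi$ to $\psi$, the series $(y_i^-)^2$ changes by a difference of two
squares, with lowest term $c\,u_iu_i'\,m_i^{-2}\,t^e$, where
$c = d(d-1)d'(d'-1)$.

Now take even parts in~\eqref{eqE6}. The matrices $B_n$ are invertible for
even $n$, so the even parts of $\phi$ and $\psi$ agree in degrees less than
$e$. Their difference $(\delta_1,\delta_3)t^e$ in degree $e$ satisfies
\[ B_e \binom{\delta_1}{\delta_3} =
   \frac c2 \binom{u_1u_1'/16^2}{u_3u_3'/30^2}. \]
Since $\delta_3 = 0$, we get
\[ \frac{e(e-1)}{16} - 2 = \frac{225}{64} \cdot \frac{u_1u_1'}{u_3u_3'}. \]
For $e = 10, 14, 18$ the left hand side is $29/8$, $75/8$, $137/8$, while the
right hand side is $25/4$, $-15/8$, $9/16$. This is a contradiction.

So all $\tau_i$ for $\nu'$ agree with those for $\nu$, or all agree with
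those for $\sigma\nu$. Lemma~\ref{laToda}(c) completes the proof.
\end{proof}

For the exceptional types, Theorem~\ref{thmAll}(c) follows as well, since in
Propositions~\ref{proE78} and~\ref{proE6} we only used the values of $J$ on
the line through one root.

\section{Classical types}\label{secClassical}

We use the standard orthonormal coordinates $\eps_i$ from~\cite{bou}. As
before, we assume that $V(\lambda)|_H \cong V(\lambda')|_H$, and a function
is called known if it is the same for $\nu$ and $\nu'$. Recall that $|\nu|$
is known. If $J$ is known on the plane spanned by $x$ and $y$, then so are
all Taylor coefficients in $s$ of the right hand side of~\eqref{eqExpand},
with $y$ replaced by $sy$.

\begin{Pro}\label{proBCD}
Parts (b) and (c) of Theorem~\ref{thmAll} hold for the types $B_l$, $C_l$
with $l \geq 3$ and $D_l$ with $l \geq 4$.
\end{Pro}
\begin{proof}
Let $\kappa = 1$ in the types $B_l$, $C_l$, and let $\kappa = 0$ in type
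$D_l$. Up to a constant factor, $F_{\eps_1}$ is
\[ b(t) = \sum_{\mu = \pm\nu_i} w_\mu e^{t\mu}, \qquad
w_{\pm\nu_i}^{-1} = (\pm\nu_i)^\kappa \prod_{j \neq i}(\nu_i^2-\nu_j^2). \]
By~\eqref{eqF} its lowest term is independent of $\nu$ and has degree
$m = 2l-2+\kappa$, and $t^{-m}b$ is even. The exponents of $b$ are exactly
the $\pm\nu_i$. (If $\nu_l = 0$ in type $D_l$, the two terms with exponent
$0$ have equal coefficients.) So $b$ determines $\nu$ up to graph
automorphisms. This settles all cases in which $J$ is known on $\R\eps_1$,
among them (b) for type $C_l$.

Next let $J$ be known on $\R x$, where $x = \eps_1+\eps_2$. The terms
of~\eqref{eqExpand} correspond to the pairs $\{\mu,\mu'\}$ of first two
coordinates of the elements of $W\nu$. Up to a common constant, the term for
such a pair has the factor
\[ w_\mu w_{\mu'}(\mu-\mu')^2(\mu+\mu')\,e^{t(\mu+\mu')} \]
in front of $J^x$. This expression vanishes for $\mu' = \pm\mu$, so we may
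sum over all pairs. Hence the derivative of $\Hi_2(b)$ is known, and so is
$\Hi_2(b)$, which vanishes at $0$. By Lemma~\ref{laHirota}, $b$ is known
unless $2m = d(d-1)$ with $d$ even. This proves~(b).

For~(c) it remains to treat these exceptional ranks, and a plane spanned by
$x$ and another root $\beta = \pm\eps_i\pm\eps_j$. Apart from $D_4$, they
have $l \geq 8$, which we now assume. If $\beta = \pm(\eps_1-\eps_2)$, the
plane contains $\eps_1$. Otherwise let $y$ be the component of $\beta$
orthogonal to $x$. The centralizer of $x$ has two simple factors, $\g_1$ of
dimension $3$ and $\g_2$ of rank $l-2$. We have $y_0 = 0$, and
$(|y_1|^2,|y_2|^2)$ is $(0,2)$ or $(\frac12,1)$.

By~\eqref{eqJet}, the coefficient of $s^2$ in~\eqref{eqExpand} is obtained by
multiplying the term for $\{\mu,\mu'\}$ with
\[ \frac{|y_1|^2}{6} \cdot \frac{(\mu-\mu')^2}{2} +
\frac{|y_2|^2}{2\dim\g_2}
\Bigl(|\nu|^2 - \frac{(\mu+\mu')^2}{2} - \frac{(\mu-\mu')^2}{2}\Bigr). \]
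The coefficient of $(\mu-\mu')^2$ here is non-zero, because $\dim\g_2 > 6$.
The other summands only contribute derivatives of $\Hi_2(b)$. So the
derivative of $\Hi_4(b)$ is known, and hence $\Hi_4(b)$. Now
Lemma~\ref{laHirota} shows that $b$ is known.

Finally, let $G$ be of type $D_4$. If the two roots are orthogonal, then an
automorphism of $\Phi$ maps them to $\eps_1 \pm \eps_2$, whose span contains
$\eps_1$. Otherwise their span is $W$-conjugate to the span of
$\eps_1-\eps_2$ and $\eps_2-\eps_3$. This contains $(1,2,-3,0) \in W\rho$,
and we conclude by the result for the principal
$A_1$-subgroup~\cite[Thm.~1]{lueA1}.
\end{proof}

In type $A_l$ we can allow any torus of dimension two which contains a
coroot.

\begin{Pro}\label{proA}
Let $G = \SL_n$, $n \geq 3$. If $H$ contains a two-dimensional subtorus of
$T$ which contains the image of a coroot, then $H$ is separating.
\end{Pro}
\begin{proof}
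Write $\nu = (\nu_1,\ldots,\nu_n)$ with $\sum\nu_i = 0$, and put
\[ b(t) = \sum_i w_ie^{t\nu_i}, \qquad
   w_i^{-1} = \prod_{j \neq i}(\nu_i-\nu_j). \]
This function vanishes at $0$ to order $n-1$. We may assume that $J$ is known
on the plane spanned by $x = \eps_1-\eps_n$ and some $y \neq 0$ orthogonal to
$x$.

The terms of~\eqref{eqExpand} correspond to the pairs $i \neq j$ with
$\mu_1 = \nu_i$ and $\mu_n = \nu_j$, and
$1/D_x(\mu) = (-1)^{n-1}w_iw_j(\nu_i-\nu_j)$. For a polynomial $p$ in two
variables let
\[ S_p(t) = \sum_{i,j} w_iw_j\,p(\nu_i,\nu_j)\,e^{t(\nu_i-\nu_j)}. \]
If $\deg p \leq 2$ then $S_p(0) = 0$, so $S_p$ is known as soon as its
derivative is. The coefficient of $s^0$ in~\eqref{eqExpand} shows that
$S_1 = b(t)b(-t)$ is known. With $g = b'/b$, we therefore know $g(t)-g(-t)$.

Suppose that the central component $y_0$ is not zero. Then $(y_0,\mu)$ is a
fixed non-zero multiple of $\nu_i+\nu_j$. The coefficient of $s$ shows that
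$b'(t)b(-t)+b(t)b'(-t)$ is known, that is, $g(t)+g(-t)$. So $g$ is known.

Suppose that $y_0 = 0$. Then $y$ lies in the factor $\mathfrak{sl}_{n-2}$ of
the centralizer. The component of $\mu$ in this factor has squared length
\[ |\nu|^2 - \frac{(\nu_i-\nu_j)^2}{2}
  - \Bigl(\frac12+\frac1{n-2}\Bigr)(\nu_i+\nu_j)^2. \]
So the coefficient of $s^2$ yields $S_p$ for $p = (\nu_i+\nu_j)^2$, and then
for $p = \nu_i\nu_j$. The latter is $b'(t)b'(-t)$. Thus we know the sum and
the product of the meromorphic functions $g(t)$ and $-g(-t)$, and hence their
unordered pair.

In both cases the function $b$ for $\nu'$ is proportional to $b(t)$ or to
$b(-t)$. Comparing exponents, we see that $\nu'$ is $\nu$ or its image under
the graph automorphism.
\end{proof}

This completes the proof of Theorem~\ref{thmAll}.

\begin{Rem}\label{remOpen}
The proof of Proposition~\ref{proA} cannot be extended to a single root,
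because $b(t)b(-t)$ does not determine $\nu$ up to the graph automorphism.
The polynomials
\[ (1-z)^{48}(3+4z)^2 \qquad \text{and} \qquad (1-z)^{48}(3+4z)(4+3z) \]
have vanishing coefficients in the degrees $18$, $25$ and $20$, $30$,
respectively. A sum of $49$ exponentials which vanishes at $0$ to order $48$
is determined by its exponents, up to a scalar. So, with $z = e^t$ and after
centering the exponents, these polynomials are multiples of the functions $b$
for the two weights of $\SL_{49}$ whose $\nu$ has the coordinates
\[ \{0,\ldots,50\} \setminus \{18,25\} \qquad \text{and} \qquad
   \{0,\ldots,50\} \setminus \{20,30\}. \]
The products $b(t)b(-t)$ agree. Hence the two characters are proportional on
the $A_1$-subgroup of a root. They are not equal, since the two degrees are
divisible by different powers of $31$.

We know of no connected subgroup of positive dimension which is not
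separating, other than subgroups of the principal $A_1$-subgroups in the
types found in~\cite{lueA1}. Whether such subgroups exist remains open.
\end{Rem}

\end{document}
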